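\documentclass[twoside]{article}

\usepackage[margin=2cm,bottom=2.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb}

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{theorem}[proposition]{Theorem}
\newtheorem{lemma}[proposition]{Lemma}

\newcommand{\mc}[1]{\mathcal{#1}}
\newcommand{\proten}{\widehat{\otimes}}
\newcommand{\vnten}{\overline\otimes}
\newcommand{\id}{\operatorname{id}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\sgn}{\operatorname{sgn}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\la}{\triangleright}
\newcommand{\ra}{\triangleleft}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}

\begin{document}

\large
\title{The Derivation Problem for Kac Algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
By a theorem of Losert, every derivation of the group algebra of a locally compact group is implemented by a measure. We settle the corresponding question for convolution algebras of Kac algebras. For compact and for discrete Kac algebras, every completely bounded derivation is implemented by a multiplier. In general this fails, even for an extension built from a compact abelian group and a discrete metabelian group. The obstruction is bounded cohomology: if a discrete group factorises exactly into two amenable subgroups, then its second bounded cohomology embeds into the outer derivations of the convolution algebra of the bicrossed product. Real classes correspond precisely to norm continuous one-parameter groups of automorphisms of the Kac algebra.
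\end{abstract}

\section{Introduction}

A \emph{derivation} of a Banach algebra $B$ is a bounded linear map $D:B\to B$ with $D(ab)=D(a)b+aD(b)$. A \emph{multiplier} of $B$ is a pair $(L,R)$ of bounded linear maps on $B$ such that
\[ L(ab)=L(a)b,\qquad R(ab)=aR(b),\qquad aL(b)=R(a)b\qquad(a,b\in B). \]
Then $L-R$ is a derivation, which is said to be \emph{implemented} by $(L,R)$. We call a derivation \emph{outer} if no multiplier implements it. The multipliers of a group algebra $L^1(G)$ are given by the measures on $G$, and the \emph{derivation problem} asked whether $L^1(G)$ can have an outer derivation. Johnson and Ringrose \cite{JR} showed that it cannot when $G$ is discrete. The general case stood for some forty years, until Losert \cite{losert} showed that it never can. A short proof was then found by Bader, Gelander and Monod \cite{BGM}.

On the dual side, the Fourier algebra $A(G)$ is commutative and semisimple, and so has no non-zero derivations, \cite{SW}. Thus, for both of the classical types of Kac algebra, the convolution algebra has no outer derivations, whether or not $G$ is amenable. One would like a single theorem for Kac algebras which explains both facts, at least for completely bounded derivations.

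A comparison with operator biprojectivity is encouraging. The convolution algebra of a compact Kac algebra is operator biprojective, \cite{aristov,RX}. Daws \cite{daws} showed that a completely contractive splitting morphism exists only in the Kac case, and Caspers, Lee and Ricard \cite{CLR} then showed that, for compact quantum groups, operator biflatness already forces the Kac condition. There, the classical theorem extends precisely to the Kac algebras.

We shall show that the derivation problem behaves differently. Biprojectivity disposes of compact Kac algebras, and we prove that for a discrete Kac algebra every completely bounded derivation is inner (Theorem~\ref{thm:discrete}). However, the property is lost on forming an extension of these two types. Our main result, Theorem~\ref{thm:main}, concerns the bicrossed product of an exact factorisation $\Gamma=SG$ of a discrete group into amenable subgroups. It identifies the bounded cohomology group $H^2_b(\Gamma)$ with a natural space of completely bounded derivations, each non-zero member of which is outer. Applied to the Euler class, this gives a counterexample to the quantum version of Losert's theorem (Theorem~\ref{thm:example}). The example is unimodular, amenable and coamenable, so neither modular theory nor a failure of amenability of the Kac algebra is responsible.

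For operator spaces we refer to \cite{ER}. The symbol $\proten$ denotes their projective tensor product, and $\tr$ is the normalised trace on $\mathbb M_n$.

\section{Kac algebras}

We use \cite{ES} as a general reference. If $(M,\Delta)$ is a Kac algebra, then $(M\vnten M)_*=M_*\proten M_*$, and the preadjoint $\Delta_*$ of the coproduct is a completely contractive product on $M_*$. This is the \emph{convolution algebra}. It is a closed ideal in the measure algebra of the quantum group (reduced or universal), so every measure defines a multiplier. Only the following two families will be needed in detail.

First, let $A$ be the reduced C$^*$-algebra of a compact Kac algebra, with Haar trace $\varphi$. Let $(u^\alpha)$ be representatives of the irreducible unitary corepresentations, of sizes $n_\alpha$, and let $\mc A$ be the Hopf $*$-algebra spanned by their entries. Then
\begin{equation}\label{eq:orth}
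\varphi\big((u^\beta_{kl})^*u^\alpha_{ij}\big)=\delta_{\alpha\beta}\delta_{ik}\delta_{jl}/n_\alpha .
\end{equation}
If $u$ and $v$ are finite-dimensional unitary corepresentations, so are $u_{13}v_{23}$ and $\overline u=(u_{ij}^*)$. The dual \emph{discrete} Kac algebra is $N=\prod_\alpha\mathbb M_{n_\alpha}$, and every discrete Kac algebra has this form. The pairing $\ip{x}{u^\alpha_{ij}}=x^\alpha_{ij}$ identifies $\mc A$ with a dense subalgebra of $N_*$. (Some conventions give the opposite algebra, which has the same derivations.)

For a unitary corepresentation $u$ of size $n$, the map $\pi_u(x)=(\ip{x}{u_{ij}})_{ij}$ is a normal unital $*$-homomorphism $N\to\mathbb M_n$. Hence $u$ has norm one in $\mathbb M_n(N_*)$. Slicing the unitary $\bigoplus_\alpha u^\alpha$ gives a completely contractive homomorphism $\iota:N_*\to A$ which is the identity on $\mc A$. By (\ref{eq:orth}), the coordinates of $\omega\in N_*$ can be recovered from $\iota(\omega)$, so $\iota$ is injective.

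Secondly, let $\Gamma$ be a discrete group with an \emph{exact factorisation}, that is, with subgroups $S$ and $G$ such that $\Gamma=SG$ and $S\cap G=\{e\}$. For $g\in G$ and $s\in S$ write
\[ gs=(g\la s)(g\ra s)\qquad\text{with } g\la s\in S,\ g\ra s\in G. \]
Then $\la$ is a left action of $G$ on the set $S$, and $\ra$ is a right action of $S$ on the set $G$. Both fix $e$, and
\begin{equation}\label{eq:matched}
g\la(st)=(g\la s)\big((g\ra s)\la t\big).
\end{equation}
Let $M=\ell^\infty(G)\rtimes S$. This von Neumann algebra is generated by the minimal projections $p_g$ of $\ell^\infty(G)$ and by unitaries $\lambda_s$, with $p_g\lambda_s=\lambda_sp_{g\ra s}$. The formula
\[ \Delta(p_k\lambda_s)=\sum_{gh=k}p_g\lambda_{h\la s}\otimes p_h\lambda_s \]
makes $M$ into a Kac algebra, the \emph{bicrossed product}; see \cite{kac,BS,VV}. Its Haar weight is the trace dual to counting measure on $G$, and is invariant on both sides. Up to the usual opposites, the dual Kac algebra is obtained by exchanging the roles of $G$ and $S$. The projection $p_e$ is central, and $p_eM=VN(S)$. In this way the compact dual of $S$ is an open normal quantum subgroup, with discrete quotient $G$.

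We regard $\omega\in M_*$ as the function $\omega(g,s)=\ip{p_g\lambda_s}{\omega}$, which determines it. The product becomes
\begin{equation}\label{eq:conv}
(\omega*\tau)(k,s)=\sum_{gh=k}\omega(g,h\la s)\,\tau(h,s).
\end{equation}
Let $E:M\to\ell^\infty(G)$ be the canonical expectation. The normal functional $\epsilon_{g,s}(x)=E(x\lambda_s^*)(g)$ is the point mass at $(g,s)$. These functionals separate the points of $M$, and so span a dense subspace of $M_*$. Put $q_s=\epsilon_{e,s}$. The $q_s$ are orthogonal idempotents whose closed span is $(p_eM)_*=A(S)$, and
\begin{equation}\label{eq:q}
(q_t*\omega)(g,s)=\delta_{t,\,g\la s}\,\omega(g,s),\qquad
(\omega*q_t)(g,s)=\delta_{t,s}\,\omega(g,s).
\end{equation}

If $S$ is amenable, then there is a net $(a_i)$ of finitely supported functions in the unit ball of $A(S)$ which tends pointwise to $1$. By (\ref{eq:q}), this is a bounded approximate identity for $M_*$, so the Kac algebra is coamenable. If $G$ is amenable as well, then the dual is coamenable, and so the Kac algebra is also amenable. See \cite{BT} for these notions.

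\section{Compact and discrete Kac algebras}

The compact case follows from a standard argument for biprojective algebras, which we record for comparison.

\begin{proposition}\label{prop:compact}
Let $(M,\Delta)$ be a compact Kac algebra. Every completely bounded derivation $D$ of $M_*$ is implemented by a multiplier $(L,R)$ with $\|L\|_{cb},\|R\|_{cb}\leq\|D\|_{cb}$.
\end{proposition}
\begin{proof}
There is a completely contractive $M_*$-bimodule map $\theta_*:M_*\to M_*\proten M_*$ with $\Delta_*\theta_*=\id$; see \cite{RX} or \cite[Section~4]{daws}. Set
\[ L=\Delta_*(D\otimes\id)\theta_*,\qquad R=-\Delta_*(\id\otimes D)\theta_*. \]
Then $L(ab)=L(a)b$ and $R(ab)=aR(b)$, and the derivation rule gives $D=L-R$. Substituting this into $D(ab)=D(a)b+aD(b)$ yields $aL(b)=R(a)b$.
\end{proof}

An infinite discrete Kac algebra has no splitting morphism. As in \cite{JR}, we shall instead solve the problem in a Hilbert space, and then use convexity to see that the solution is summable. The first step is a matrix version of the circumcentre argument. That bounded Hilbert space cocycles of discrete quantum groups are inner is known, see \cite{kyed}; what we need in addition is the position of the centre.

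\begin{theorem}\label{thm:discrete}
Let $N$ be a discrete Kac algebra, and let $D$ be a completely bounded derivation of $N_*$. Then there is $\mu\in N_*$ with $\|\mu\|\leq\|D\|_{cb}$ and $D(\omega)=\mu*\omega-\omega*\mu$ for all $\omega\in N_*$.
\end{theorem}
\begin{proof}
Let $H=L^2(A,\varphi)$, and view $A$ as a subspace of $H$. As $\varphi$ is a trace, $\mathbb M_n\otimes H=L^2(\mathbb M_n(A),\tr\otimes\varphi)$ is a bimodule over $\mathbb M_n(A)$, and unitaries act isometrically on both sides. Let $C\subseteq H$ be the image under $\iota$ of the closed ball of radius $\|D\|_{cb}$ in $N_*$. This ball is compact for coordinatewise convergence, so (\ref{eq:orth}) shows that $C$ is weakly compact. It is also convex.

For a unitary corepresentation $u$ of size $n$, define
\[ b_u=\big(\iota D(u_{ij})\big)_{ij}\,u^*\in\mathbb M_n(A),\qquad c_u=(\tr\otimes\id)(b_u). \]
Then $\|b_u\|\leq\|D\|_{cb}$. Furthermore, $c_u=\iota\Delta_*(D\otimes\id)(t_u)$, where
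\[ t_u=\frac1n\sum_{i,j}u_{ij}\otimes u_{ij}^*\in N_*\proten N_*. \]
Now $t_u$ is the composition of $\pi_u\otimes\pi_{\overline u}$ with the vector state of $n^{-1/2}\sum_ie_i\otimes e_i$. So $\|t_u\|=1$, and hence $c_u\in C$.

For $\eta\in H$ set
\[ r(\eta)=\sup_v\|b_v-1\otimes\eta\|_2^2=\sup_v\big(\|b_v-1\otimes c_v\|_2^2+\|c_v-\eta\|_2^2\big), \]
where $v$ runs over all finite-dimensional unitary corepresentations. The function $r$ is finite and continuous, and the parallelogram law gives
\[ r\Big(\frac{\eta_1+\eta_2}2\Big)\leq\frac{r(\eta_1)+r(\eta_2)}2-\frac14\|\eta_1-\eta_2\|_2^2. \]
So $r$ attains its infimum at a unique point, which we now call $\eta$. Replacing $\eta$ by its nearest point in $C$ increases none of the distances $\|c_v-\eta\|_2$. Thus $\eta\in C$, say $\eta=\iota(\mu)$ with $\|\mu\|\leq\|D\|_{cb}$.

Fix $u$, and write
\[ u^*(1\otimes\eta-b_u)u=1\otimes\eta'+\zeta,\qquad\text{where }\eta'\in H,\ (\tr\otimes\id)(\zeta)=0. \]
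For any $v$, let $w=u_{13}v_{23}$. The derivation rule gives $b_w=(b_u)_{13}+u_{13}(b_v)_{23}u_{13}^*$, so that
\[ u_{13}^*(b_w-1\otimes1\otimes\eta)u_{13}=(b_v-1\otimes\eta')_{23}-\zeta_{13}. \]
The two terms on the right are orthogonal. Taking the supremum over $v$, we find that $r(\eta)\geq r(\eta')+\|\zeta\|_2^2$. By the choice of $\eta$, it follows that $\zeta=0$ and $\eta'=\eta$. Hence
\[ b_uu=(1\otimes\eta)u-u(1\otimes\eta). \]
As $\iota$ is an injective homomorphism, this says that $D(u_{ij})=\mu*u_{ij}-u_{ij}*\mu$ for all $i,j$. Since $\mc A$ is dense in $N_*$, the proof is complete.
\end{proof}

\section{Bounded cohomology and outer derivations}

In this section $\Gamma=SG$ is an exact factorisation of a discrete group, both $S$ and $G$ are amenable, and $(M,\Delta)$ is the bicrossed product. Let $\mc D$ be the space of those derivations $D$ of $M_*$ for which $D^*$ is a derivation of the von Neumann algebra $M$.

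Let $X=\Gamma/G$, which we identify with $S$ by $s\mapsto sG$. Then $S$ acts on $X$ by left translation, and $G$ acts by $\la$. We use the homogeneous coboundary
\[ (dF)(x_0,\dots,x_{n+1})=\sum_i(-1)^iF(x_0,\dots,\widehat{x_i},\dots,x_{n+1})\qquad\big(F\in\ell^\infty(X^{n+1})\big). \]
Whenever a group acts on a set with amenable stabilisers, the complex of invariant bounded cochains on that set computes the bounded cohomology of the group, \cite[Chapter~4]{frigerio}. Thus, with complex coefficients,
\[ H^2_b(\Gamma)=\{\Omega\in\ell^\infty(X^3)^\Gamma:d\Omega=0\}\,/\,d\big(\ell^\infty(X^2)^\Gamma\big). \]

For $f\in\ell^\infty(S)$, put
\[ F_f(s,t)=f(s^{-1}t),\qquad c_f(g,s)=f(g\la s)-f(s). \]
The functions $F_f$ are precisely the $S$-invariant members of $\ell^\infty(X^2)$. Let
\[ Z=\{f\in\ell^\infty(S):dF_f\text{ is $\Gamma$-invariant}\}. \]
We shall consider the following two identities for a function $c$ on $G\times S$:
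\begin{align}
c(gh,s)&=c(g,h\la s)+c(h,s),\label{eq:vert}\\
c(g,st)&=c(g,s)+c(g\ra s,t).\label{eq:hor}
\end{align}

\begin{lemma}\label{lem:cocycles}
Let $f\in\ell^\infty(S)$.
\begin{enumerate}
\item $F_f$ is $\Gamma$-invariant if and only if $c_f=0$.
\item $f\in Z$ if and only if $c_f$ satisfies (\ref{eq:hor}).
\item The map $Z\to H^2_b(\Gamma)$, $f\mapsto[dF_f]$, is onto, and its kernel is $\{f:c_f=0\}$.
\end{enumerate}
\end{lemma}
\begin{proof}
The group $S$ is transitive on $X$, and $G$ is the stabiliser of $e$. So an $S$-invariant cochain is $\Gamma$-invariant if and only if it is $G$-invariant on tuples whose first entry is $e$. Part 1 follows at once. For part 2, we have
\[ dF_f(e,s,st)=f(t)-f(st)+f(s), \]
while by (\ref{eq:matched}),
\[ dF_f\big(e,g\la s,g\la(st)\big)=f\big((g\ra s)\la t\big)-f\big(g\la(st)\big)+f(g\la s). \]
The difference is $c_f(g\ra s,t)-c_f(g,st)+c_f(g,s)$, as required.

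For part 3, let $\Omega$ be an invariant bounded $2$-cocycle, and let $m$ be a left invariant mean on $S$. Then $F(y,z)=m\big(x\mapsto\Omega(x,y,z)\big)$ is bounded and $S$-invariant, and $d\Omega=0$ gives $dF=\Omega$. So the map is onto. If $c_f=0$, then $[dF_f]=0$ by part 1. Conversely, if $[dF_f]=0$, then $dF_f=dF_{f'}$ for some $f'$ with $c_{f'}=0$. The equation $dF_{f-f'}=0$ says that $f-f'$ is a homomorphism from $S$ to $(\mathbb C,+)$. Being bounded, it vanishes, and so $c_f=0$.
\end{proof}

\begin{proposition}\label{prop:struc}
For $f\in Z$, the formula
\[ (D_f\omega)(g,s)=c_f(g,s)\,\omega(g,s) \]
defines a member of $\mc D$, with $\|D_f\|_{cb}\leq4\|f\|_\infty$. Every member of $\mc D$ arises in this way.
\end{proposition}
\begin{proof}
Let $m$ be a left invariant mean on $S$, and define $v\in\ell^\infty(G)\subseteq M$ by $v(g)=m\big(t\mapsto c_f(g,t)\big)$. Then $\|v\|\leq2\|f\|_\infty$. Averaging (\ref{eq:hor}) over $t$ gives $c_f(g,s)=v(g)-v(g\ra s)$, and so
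\[ v\,p_g\lambda_s-p_g\lambda_s\,v=c_f(g,s)\,p_g\lambda_s. \]
Thus $D_f$ is the preadjoint of the inner derivation $x\mapsto vx-xv$ of $M$, and $\|D_f\|_{cb}\leq2\|v\|$. The function $c_f$ satisfies (\ref{eq:vert}) by its definition, so (\ref{eq:conv}) shows that $D_f$ is a derivation of $M_*$.

Conversely, let $D\in\mc D$ and $\delta=D^*$. We shall use that if $p$ is an idempotent which commutes with its image under a derivation, then this image is zero. As $p_e$ is central, $\delta(p_e)=0$, and so $D$ leaves $A(S)=(p_eM)_*$ invariant. As $A(S)$ is commutative, $D(q_s)=0$ for each $s$. Hence
\[ D(\epsilon_{g,s})=D(\epsilon_{g,s}*q_s)=D(\epsilon_{g,s})*q_s, \]
which by (\ref{eq:q}) is supported on $G\times\{s\}$. Therefore $\ip{\delta(p_h\lambda_t)}{\epsilon_{g,s}}=0$ whenever $s\neq t$; that is, $\delta(p_h\lambda_t)\in\ell^\infty(G)\lambda_t$. Taking $t=e$, we see that $\delta(p_h)$ commutes with $p_h$, and so is zero. Consequently
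\[ \delta(p_h\lambda_t)=p_h\,\delta(p_h\lambda_t)=c(h,t)\,p_h\lambda_t \]
for scalars $c(h,t)$ bounded by $\|D\|$.

Applying $\delta$ to $(p_g\lambda_s)(p_{g\ra s}\lambda_t)=p_g\lambda_{st}$ gives (\ref{eq:hor}). Applying $D$ to $\epsilon_{g,h\la s}*\epsilon_{h,s}=\epsilon_{gh,s}$ gives (\ref{eq:vert}). Let $m'$ be a right invariant mean on $G$, and set $f(s)=-m'\big(g\mapsto c(g,s)\big)$. Averaging (\ref{eq:vert}) over $g$ shows that $c=c_f$. By Lemma~\ref{lem:cocycles}, $f\in Z$, and $D=D_f$.
\end{proof}

By (\ref{eq:q}), $D_f$ is formally the commutator with $\sum_sf(s)q_s$. For this series to be a multiplier, $f$ would have to lie in the Fourier--Stieltjes algebra $B(S)$. We rule this out with the Ryll-Nardzewski theorem \cite{RN}: a group of linear isometries of a Banach space which preserves a non-empty weakly compact convex set has a fixed point in that set.

\begin{theorem}\label{thm:main}
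Let $\Gamma=SG$ be an exact factorisation of a discrete group into amenable subgroups, with bicrossed product $(M,\Delta)$. Then $[dF_f]\mapsto D_f$ is a linear isomorphism of $H^2_b(\Gamma)$ onto $\mc D$. Every non-zero member of $\mc D$ is a completely bounded outer derivation of $M_*$.
\end{theorem}
\begin{proof}
Since $D_f=0$ if and only if $c_f=0$, the isomorphism and complete boundedness follow from Lemma~\ref{lem:cocycles} and Proposition~\ref{prop:struc}. Suppose that $f\in Z$ and that $D_f=L-R$ for a multiplier $(L,R)$. We must show that $[dF_f]=0$.

Define $k(s)=(Lq_s)(e,s)$ for $s\in S$. Evaluating $q_s*L(q_s)=R(q_s)*q_s$ at $(e,s)$ shows that also $k(s)=(Rq_s)(e,s)$. We have $\epsilon_{g,s}=q_{g\la s}*\epsilon_{g,s}=\epsilon_{g,s}*q_s$, and so (\ref{eq:conv}) gives
\begin{align*}
(L\epsilon_{g,s})(g,s)&=\big(L(q_{g\la s})*\epsilon_{g,s}\big)(g,s)=k(g\la s),\\
(R\epsilon_{g,s})(g,s)&=\big(\epsilon_{g,s}*R(q_s)\big)(g,s)=k(s).
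\end{align*}
Thus $c_f=c_k$. As $k$ is bounded, Lemma~\ref{lem:cocycles} shows that $k\in Z$ and $[dF_f]=[dF_k]$.

Next we claim that $k\in B(S)$. Since $L(q_t)=L(q_t)*q_t$ is supported on $G\times\{t\}$, for finitely supported $a\in A(S)$ the restriction of $L(a)$ to $p_eM$ is the pointwise product $ka$. Hence $\|ka\|_{A(S)}\leq\|L\|\|a\|_{A(S)}$. With $(a_i)$ as in Section~2, the net $(ka_i)$ is bounded in $A(S)$ and tends pointwise to $k$. Closed balls of $B(S)=C^*(S)^*$ are weak$^*$ compact, and the claim follows.

So $k(s)=(\pi(s)\xi\,|\,\eta)$ for some unitary representation $\pi$ of $S$ and vectors $\xi,\eta$. The translates
\[ k_x(y)=k(x^{-1}y)=\big(\pi(y)\xi\,\big|\,\pi(x)\eta\big)\qquad(x,y\in S) \]
lie in the image of a ball of Hilbert space under a bounded conjugate-linear map into $\ell^\infty(X)$. Thus $\{k_x:x\in X\}$ is relatively weakly compact.

Let $\Omega=dF_k$, and define $\Omega_x\in\ell^\infty(X^2)$ by $\Omega_x(y,z)=\Omega(x,y,z)$. Then
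\[ \Omega_x=F_k-dk_x. \]
Hence $d\Omega_x=\Omega$ for every $x$, and the set $\{\Omega_x:x\in X\}$ is relatively weakly compact. By Krein's theorem its closed convex hull $K$ is weakly compact. As $\Omega$ is $\Gamma$-invariant, $\gamma\cdot\Omega_x=\Omega_{\gamma x}$ for $\gamma\in\Gamma$, so $\Gamma$ preserves $K$. The Ryll-Nardzewski theorem now provides a $\Gamma$-invariant $F\in K$. Every member of $K$ has coboundary $\Omega$, so $[dF_f]=[\Omega]=[dF]=0$.
\end{proof}

If $f\in Z$ is real, then the element $v$ in the proof of Proposition~\ref{prop:struc} is self-adjoint, and
\[ \alpha_t(x)=e^{itv}xe^{-itv}\qquad(x\in M,\ t\in\R) \]
is a norm continuous group of $*$-automorphisms of $M$. The preadjoints $\exp(itD_f)$ are algebra automorphisms, so each $\alpha_t$ preserves $\Delta$. Conversely, the generator of any norm continuous group of automorphisms of $(M,\Delta)$ is $iD_f^*$ for some $f\in Z$. Then $\alpha_t(p_g\lambda_s)=e^{itc_f(g,s)}p_g\lambda_s$, so $c_f$ is real, and we may replace $f$ by its real part. Such groups are therefore parametrised by the real classes in $H^2_b(\Gamma)$. This identification is a bounded analogue of the low degree part of the Kac exact sequence, \cite{kac,BSV}.

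It remains to find a factorisation with $H^2_b(\Gamma)\neq0$. We use the Iwasawa decomposition over an ordered field, together with the bounded Euler class of an action on the circle, for which see \cite{ghys}.

\begin{theorem}\label{thm:example}
There is a unimodular, amenable and coamenable Kac algebra $(M,\Delta)$, with separable predual, such that $M_*$ has a completely bounded outer derivation. It can be chosen to have a compact abelian open normal subgroup with discrete metabelian quotient, and so that the completely bounded derivations of $M_*$, modulo those implemented by multipliers, form an infinite-dimensional space.
\end{theorem}
\begin{proof}
Let $\mathbb K$ be a countable field for which the set $\mc E$ of embeddings $\mathbb K\to\R$ is non-empty. Let $\Gamma\subseteq PGL_2(\mathbb K)$ consist of the classes of matrices $\gamma$ with $\rho(\det\gamma)>0$ for all $\rho\in\mc E$. This group acts on the projective line $X=\mathbb P^1(\mathbb K)$. Set
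\[ S=\left\{\begin{bmatrix}a&-b\\ b&a\end{bmatrix}:(a,b)\neq(0,0)\right\},\qquad
G=\left\{\begin{bmatrix}a&b\\ 0&1\end{bmatrix}:\rho(a)>0\text{ for all }\rho\in\mc E\right\}. \]
The group $S\cong\mathbb K(i)^\times/\mathbb K^\times$ is abelian, lies in $\Gamma$, and acts simply transitively on $X$. The group $G$ is metabelian, and is the stabiliser of $[1:0]$. So $\Gamma=SG$ is an exact factorisation into countable amenable subgroups, with $X=\Gamma/G$. By Section~2, the bicrossed product has the stated structural properties.

For $\rho\in\mc E$, let $\pi\vartheta_\rho(x)$ be the angle of the line in $\R^2$ determined by $\rho(x)$. This defines an injection $\vartheta_\rho:X\to\R/\mathbb Z$. Let $F_\rho(x,y)$ be the representative of $\vartheta_\rho(y)-\vartheta_\rho(x)$ in $[0,1)$. The cocycle $\Omega_\rho=dF_\rho$ takes the values $0$ and $1$: it counts the complete turns made on travelling in the positive direction from $x$ to $y$ and then to $z$. Since $\Gamma$ acts through $\rho$ by orientation preserving homeomorphisms of the circle, $\Omega_\rho$ is $\Gamma$-invariant.

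For a function $\Omega$ on $X^3$ and $a\in\mathbb K^\times$, put
\[ \widetilde\Omega(a)=\Omega\big([1:0],[0:1],[a:1]\big)-\Omega\big([1:0],[a:1],[0:1]\big). \]
The translations in $G$ are transitive on $X\setminus\{[1:0]\}$, so $\Gamma$ is doubly transitive on $X$. An invariant function $F$ on $X^2$ is thus constant off the diagonal. Then $dF$ is constant on triples of distinct points, and $\widetilde{dF}=0$. On the other hand, $\vartheta_\rho([1:0])=0$ and $\vartheta_\rho([0:1])=1/2$, while $\vartheta_\rho([a:1])$ lies in $(0,1/2)$ or in $(1/2,1)$ according as $\rho(a)$ is positive or negative. Hence
\[ \widetilde{\Omega_\rho}(a)=\sgn\rho(a). \]
These are characters of $\mathbb K^\times$. They are distinct, for if $\rho(a)\neq\rho'(a)$, and $q$ is a rational strictly between these numbers, then $\rho(a-q)$ and $\rho'(a-q)$ have opposite signs. Distinct characters are linearly independent, and so the classes $[\Omega_\rho]$, for $\rho\in\mc E$, are linearly independent in $H^2_b(\Gamma)$.

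By Theorem~\ref{thm:main}, the choice $\mathbb K=\Q$ already gives an outer derivation. For the rational function field $\mathbb K=\Q(t)$, each real transcendental number gives a member of $\mc E$, and we obtain an infinite-dimensional space.
\end{proof}

We end by noting the scope of these results. In Theorem~\ref{thm:example} the multipliers are only assumed bounded, so the example refutes both the Banach algebra and the operator space forms of the quantum derivation problem. The positive results of Section~3 are more restricted. Their proofs use complete boundedness of $D$, and they use the Kac condition: for the existence of $\theta_*$, for the unitarity of $\overline u$, and for the isometric right action on $H$. We have not determined what happens, for compact or discrete quantum groups, when either assumption is dropped.

\begin{thebibliography}{99}
\normalsize

\bibitem{aristov} \textsc{O.\,Yu. Aristov},
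\emph{Amenability and compact type for Hopf-von Neumann algebras from the homological point of view},
Contemp. Math. \textbf{363} (2004), 15--37.

\bibitem{BS} \textsc{S. Baaj and G. Skandalis},
\emph{Unitaires multiplicatifs et dualit\'e pour les produits crois\'es de $C^*$-alg\`ebres},
Ann. Sci. \'Ecole Norm. Sup. \textbf{26} (1993), 425--488.

\bibitem{BSV} \textsc{S. Baaj, G. Skandalis and S. Vaes},
\emph{Measurable Kac cohomology for bicrossed products},
Trans. Amer. Math. Soc. \textbf{357} (2005), 1497--1524.

\bibitem{BGM} \textsc{U. Bader, T. Gelander and N. Monod},
\emph{A fixed point theorem for $L^1$ spaces},
Invent. Math. \textbf{189} (2012), 143--148.

\bibitem{BT} \textsc{E. B\'edos and L. Tuset},
\emph{Amenability and co-amenability for locally compact quantum groups},
Internat. J. Math. \textbf{14} (2003), 865--884.

\bibitem{CLR} \textsc{M. Caspers, H.\,H. Lee and \'E. Ricard},
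\emph{Operator biflatness of the $L^1$-algebras of compact quantum groups},
J. Reine Angew. Math. \textbf{700} (2015), 235--244.

\bibitem{daws} \textsc{M. Daws},
\emph{Operator biprojectivity of compact quantum groups},
Proc. Amer. Math. Soc. \textbf{138} (2010), 1349--1359.

\bibitem{ER} \textsc{E.\,G. Effros and Z.-J. Ruan},
\emph{Operator spaces},
Oxford University Press, New York, 2000.

\bibitem{ES} \textsc{M. Enock and J.-M. Schwartz},
\emph{Kac algebras and duality of locally compact groups},
Springer-Verlag, Berlin, 1992.

\bibitem{frigerio} \textsc{R. Frigerio},
\emph{Bounded cohomology of discrete groups},
Mathematical Surveys and Monographs \textbf{227}, Amer. Math. Soc., Providence, RI, 2017.

\bibitem{ghys} \textsc{\'E. Ghys},
\emph{Groupes d'hom\'eomorphismes du cercle et cohomologie born\'ee},
Contemp. Math. \textbf{58}, Part III (1987), 81--106.

\bibitem{JR} \textsc{B.\,E. Johnson and J.\,R. Ringrose},
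\emph{Derivations of operator algebras and discrete group algebras},
Bull. London Math. Soc. \textbf{1} (1969), 70--74.

\bibitem{kac} \textsc{G.\,I. Kac},
\emph{Extensions of groups to ring groups},
Math. USSR Sb. \textbf{5} (1968), 451--474.

\bibitem{kyed} \textsc{D. Kyed},
\emph{A cohomological description of property (T) for quantum groups},
J. Funct. Anal. \textbf{261} (2011), 1469--1493.

\bibitem{losert} \textsc{V. Losert},
\emph{The derivation problem for group algebras},
Ann. of Math. \textbf{168} (2008), 221--246.

\bibitem{RX} \textsc{Z.-J. Ruan and G. Xu},
\emph{Splitting properties of operator bimodules and operator amenability of Kac algebras}.
In \emph{Operator theory, operator algebras and related topics} (Timi\c{s}oara, 1996), 193--216, Theta Found., Bucharest, 1997.

\bibitem{RN} \textsc{C. Ryll-Nardzewski},
\emph{On fixed points of semigroups of endomorphisms of linear spaces}.
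In \emph{Proc. Fifth Berkeley Sympos. Math. Statist. and Probability}, Vol. II, Part 1, 55--61, Univ. California Press, Berkeley, 1967.

\bibitem{SW} \textsc{I.\,M. Singer and J. Wermer},
\emph{Derivations on commutative normed algebras},
Math. Ann. \textbf{129} (1955), 260--264.

\bibitem{VV} \textsc{S. Vaes and L. Vainerman},
\emph{Extensions of locally compact quantum groups and the bicrossed product construction},
Adv. Math. \textbf{175} (2003), 1--101.

\end{thebibliography}
\end{document}
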